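\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\GNP}{GNP}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The generic locus for two-point $p$-covers]
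{A short proof of global genericity for elementary abelian
\texorpdfstring{$p$}{p}-covers of \texorpdfstring{$\PP^1$}{P1}
branched at two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore and Zhu proved that one Zariski-open dense set over $\Q$ consists of
exactly those Laurent polynomials $f$, with given pole orders, for which the
curves $y^{p^\ell}-y=f(x)$ have generic Newton polygon at all large primes.
We give a short proof. For each vertex of the Hodge polygon we conjugate
Dwork's matrix by a diagonal matrix, after which the trivial row-by-row
estimate is generically sharp at that vertex. The leading term is a
determinant of coefficients of fractional powers of $f$. It depends only on
a residue class of $p$, and it is nonzero by Vandermonde's formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^b$. The zeta function of a smooth projective
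curve $X$ of genus $g$ over $\F_q$ is a polynomial $\sum_k c_ks^k$ of degree
$2g$ divided by $(1-s)(1-qs)$. The \textbf{Newton polygon} $\NP(X)$ is the
largest convex function on $[0,2g]$ whose value at each $k$ is at most
$v_q(c_k)$, where $v_q(q)=1$. Enlarging $\F_q$ does not change it.

Fix $d_1,d_2\ge1$, and put
\[
  I=\{-d_1,\dots,d_2\},\qquad D=\lcm(d_1,d_2),\qquad h=d_1+d_2.
\]
Let $\cA\subset\A^I$ be the open set where $a_{-d_1}a_{d_2}\ne0$, and write
$f_a=\sum_{i\in I}a_ix^i$. For $p\nmid D$, $\ell\ge1$, and $f=f_a$ with
$a\in\cA(\overline{\F}_p)$, the smooth projective curve
\[
  X_{f,\ell}:\ y^{p^\ell}-y=f(x)
\]
is a $(\Z/p\Z)^\ell$-cover of $\PP^1$, totally ramified over $0$ and
$\infty$. The pointwise infimum of $\NP(X_{f_a,\ell})$ over
$a\in\cA(\overline{\F}_p)$ is the \textbf{generic Newton polygon}
$\GNP_{\overline{\F}_p,\ell}(d_1,d_2)$. A curve that attains it is called
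\textbf{generic}.

For polynomials and $\ell=1$, Zhu \cite{Zhu03,Zhu04} found an open set over
$\Q$ whose points are generic at all large primes, and Blache and F\'erard
\cite{BF} made the generic polygon and its Hasse polynomial explicit. Li and
Zhu \cite{LZ} and Blache, F\'erard and Zhu \cite{BFZ} constructed open sets
over $\Q$ controlling the behavior as $p\to\infty$ when there are several
poles. For Laurent polynomials in a fixed characteristic $p>3D$, the generic
polygon was determined by Liu and Niu \cite{LN08}, and its $T$-adic version
by Liu, Liu and Niu \cite{LLN}. Recently, extending a one-pole theorem of
Zhu for arbitrary $\ell$, Moore and Zhu proved the following result
\cite[Theorem 1.1]{MZ}. Our purpose is to simplify its proof.

\begin{theorem}\label{T:main}
There is a homogeneous, Zariski-open and dense subset $\cU\subseteq\A^I_\Q$,
defined over $\Q$, such that the following conditions on
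$a\in\cA(\overline{\Q})$ are equivalent.
\begin{enumerate}
\item $a\in\cU(\overline{\Q})$.
\item There is a constant $N_a$ with the following property. If $K$ is a
number field containing all $a_i$, and $\kp$ is a prime of $K$ above some
$p>N_a$, with residue field $k_\kp$, then $\bar f_a=f_a\bmod\kp$ is defined
and $X_{\bar f_a,\ell}$ is generic for each $\ell$ dividing $[k_\kp:\F_p]$.
\end{enumerate}
\end{theorem}

We deduce it from a statement in characteristic $p$. Definition~\ref{D:P}
gives a polygon $P$. Definition~\ref{D:H} gives, for each
$r\in(\Z/D\Z)^\times$, a function $H_r$ on $\cA_\Q$, which is an explicit
product of determinants.

\begin{theorem}\label{T:local}
Let $p>2D$, let $r=p\bmod D$, and let $\ell\ge1$. Then $H_r$ is $p$-integral
and nonzero modulo $p$, and
\[
  \GNP_{\overline{\F}_p,\ell}(d_1,d_2)(x)
  =\frac{p^\ell-1}{p-1}\,P\Bigl(\frac{x}{p^\ell-1}\Bigr).
\]
For $a\in\cA(\overline{\F}_p)$, the curve $X_{f_a,\ell}$ is generic if and
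only if $H_r(a)\ne0$.
\end{theorem}

In \cite{MZ} a criterion depending only on $r$ is obtained for
$p>\max\{2D,d_1^2,d_2^2\}$. We also recover \cite[Corollary 1.2]{MZ}, whose
notation is recalled in Section~\ref{SS:T}.

\begin{corollary}\label{C:T}
A point $a\in\cA(\overline{\Q})$ lies in $\cU$ if and only if, for all
sufficiently large $p$, all $K$ and $\kp\mid p$ as above, and all $m\ge1$,
the series $C^*(\bar f_a;T,s)$, $C^*(\bar f_a;\pi_m,s)$ and
$L^*(\bar f_a;\pi_m,s)$ have generic Newton polygons.
\end{corollary}

The proofs in \cite{LN08,MZ} expand Dwork's determinant over permutations.
They minimize a cost over index sets and permutations, prove that the minimum
is convex, and locate a monomial that cannot cancel by means of a monomial
order. We need none of these steps. One diagonal conjugation per vertex gives
the lower bound and isolates a single minor, for all $q$ and both poles at
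once. Replacing $f$ near its poles by truncated exponentials reduces the
nonvanishing of that minor to a Vandermonde determinant. The external inputs
to Theorem~\ref{T:main} are Weil's theorem, Dwork's trace formula and
Dirichlet's theorem on primes in progressions.

Several ingredients have precedents. Up to normalization, the numbers
$e_\lambda$ below are the fitted Frobenius slopes of Liu and Niu
\cite[\S\S3--4]{LN19}, who use them to bound costs of permutations for
polynomials. An unshifted variant defines Ren's improved Hodge polygon
\cite{Ren}. Here we use them as bounds for all rows of a conjugated matrix,
and we determine the Newton polygon between two vertices by comparing two
such bounds. Vandermonde determinants are applied to Hasse polynomials of
binomials in \cite{LN09}, and a grading is used to separate the poles in
\cite{LZ} and \cite[\S4]{BFZ}. Independence of $p$ comes from reducing an
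exponent modulo $p$, as it does in \cite[\S4.4]{MZ}.

Section~\ref{S:comb} contains two elementary lemmas, and
Section~\ref{S:dwork} states the classical results that we use.
Section~\ref{S:fred} defines $H_r$ and relates it to the Fredholm
coefficients. The results above are proved in Section~\ref{S:main}.

\section{Combinatorics of weights}\label{S:comb}

This section defines the polygons that serve as our lower bounds, and treats
the determinant that will show them to be sharp. From now on $p>2D$. We write
$[t^n]g$ for the coefficient of $t^n$ in $g$.

\subsection{A family of polygons}

The \emph{weight} of $i\in\Z$ is
\[
  w(i)=\max(-i/d_1,\ i/d_2)\in D^{-1}\Z_{\ge0}.
\]
It is subadditive and $w(pi)=pw(i)$, so
\begin{equation}\label{E:triangle}
  w(pi-j)\ge pw(i)-w(j).
\end{equation}
List the weights of all integers, with multiplicity, as
$w_1\le w_2\le\cdots$. The first $h$ of them form the multiset
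\begin{equation}\label{E:first}
  \Bigl\{0,\frac1{d_1},\dots,\frac{d_1-1}{d_1}\Bigr\}\sqcup
  \Bigl\{\frac1{d_2},\dots,\frac{d_2}{d_2}\Bigr\}.
\end{equation}
Its sum is $h/2$, and multiplication by $p$ permutes each of its two parts
modulo $1$. Let $\Lambda$ be the set of weights less than $1$. For
$\lambda\in\Lambda$ put
\[
  \cI_\lambda=\{i\in\Z\mid w(i)\le\lambda\},\qquad n_\lambda=|\cI_\lambda|.
\]
Thus $n_0=1$ and $n_{\max\Lambda}=h-1$.

\begin{definition}\label{D:P}
For $\lambda\in\Lambda$, let
\[
  e_\lambda(x)=\lceil px-\lambda\rceil-\lceil x-\lambda\rceil,\qquad
  P_\lambda(k)=\sum_{j=1}^k e_\lambda(w_j)\quad(k\ge0).
\]
Extend $P_\lambda$ linearly between consecutive integers, and set
$P=\max_{\lambda\in\Lambda}P_\lambda$.
\end{definition}

\begin{lemma}\label{L:P}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item $P_\lambda$ is convex and has a vertex at $n_\lambda$. Every
$k$-element set $J\subset\Z$ satisfies
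$\sum_{i\in J}e_\lambda(w(i))\ge P_\lambda(k)$. When $k=n_\lambda$, equality
holds if and only if $J=\cI_\lambda$.
\item $P_\lambda(h)=(p-1)h/2$.
\item If $\kappa<\lambda$ are consecutive in $\Lambda$, then $P_\kappa$ and
$P_\lambda$ are linear on $[n_\kappa,n_\lambda]$ and agree at one or both of
its endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e_\lambda(x)=(p-1)x+\theta(px)-\theta(x)$, where
$\theta(x)=\lceil x-\lambda\rceil-(x-\lambda)$ has period $1$ and takes
values in $[0,1)$.

(1) If $w_i<w_j$, then $e_\lambda(w_j)-e_\lambda(w_i)>(p-1)/D-2\ge0$. So
$e_\lambda$ is strictly increasing on weights, which gives all the
assertions.

(2) The terms involving $\theta$ cancel in the sum over \eqref{E:first}.

(3) Linearity holds because $w_j=\lambda$ for $n_\kappa<j\le n_\lambda$. Let
$\lambda'$ be the unique element of $\Lambda$ with
$p\lambda'\equiv\lambda\pmod1$. By \eqref{E:first}, the weights $\lambda$ and
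$\lambda'$ have the same multiplicity. For $x\in\Lambda+\Z$, the difference
$\lceil x-\kappa\rceil-\lceil x-\lambda\rceil$ is $1$ if
$x\equiv\lambda\pmod 1$ and is $0$ otherwise. Hence, for $k\le n_\lambda$,
\[
  P_\kappa(k)-P_\lambda(k)
  =\#\{j\le k\mid w_j=\lambda'\}-\#\{j\le k\mid w_j=\lambda\}.
\]
If $\lambda'\ge\lambda$, both counts vanish at $k=n_\kappa$. If
$\lambda'<\lambda$, both equal the common multiplicity at $k=n_\lambda$.
\end{proof}

\subsection{A Vandermonde determinant}

We interpret $z^n/n!$ as $0$ when $n<0$.

\begin{lemma}\label{L:V}
Let $0\le k<d<p$, and let $\nu_1,\dots,\nu_k$ be distinct nonzero integers in
$[-k,d-k)$. Then
\[
  \det\left(\frac{\nu_i^{\,\nu_i+j}}{(\nu_i+j)!}\right)_{1\le i,j\le k}\ne0
  \quad\text{in }\F_p.
\]
\end{lemma}

\begin{proof}
The numbers $0,\nu_1,\dots,\nu_k$ are distinct modulo $p$. The $(i,j)$ entry
equals
\[
  \frac{\nu_i^{\,\nu_i+1}}{(\nu_i+k)!}\,Q_j(\nu_i),\qquad
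  Q_j(z)=z^{j-1}\prod_{v=j+1}^k(z+v),
\]
also when $\nu_i+j<0$, since then $Q_j(\nu_i)=0$. The first factor is nonzero
and depends only on the row. The polynomial $Q_j\in\F_p[z]$ has degree $k-1$
and vanishes at $0$ to order exactly $j-1$. So $Q_1,\dots,Q_k$ is a basis of
the polynomials of degree less than $k$, and $\det(Q_j(\nu_i))$ is a nonzero
multiple of the Vandermonde determinant of the $\nu_i$.
\end{proof}

\section{Exponential sums and Dwork theory}\label{S:dwork}

We collect here the classical facts that lead from the curve to an infinite
matrix. Let $a\in\cA(\F_q)$ and $f=f_a$.

\subsection{\texorpdfstring{$L$}{L}-functions}

Fix a primitive $p$-th root of unity $\zeta_p$, and put
\[
  S^*_n(f)=\sum_{x\in\F_{q^n}^\times}\zeta_p^{\Tr_{\F_{q^n}/\F_p}f(x)},\qquad
  L^*(f;s)=\exp\sum_{n\ge1}S_n^*(f)\frac{s^n}{n}.
\]
By Weil's theorem (\cite{Weil}; see also \cite{AS}), $L^*(f;s)$ is a
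polynomial of degree $h$ over $\Z[\zeta_p]$, and all complex conjugates of
its reciprocal roots have absolute value $\sqrt q$. Let $\cN(f)$ be its
Newton polygon for the valuation $(p-1)v_q$. For each reciprocal root
$\alpha$, both $\alpha$ and $q/\alpha=\bar\alpha$ are algebraic integers, so
the slopes of $\cN(f)$ lie in $[0,p-1]$. The leading coefficient $c$
satisfies $c\bar c=q^h$, and $\Q(\zeta_p)$ has only one prime above $p$, so
\begin{equation}\label{E:end}
  \cN(f)(h)=(p-1)h/2.
\end{equation}

Suppose $\F_{p^\ell}\subseteq\F_q$. For $z\in\F_{q^n}$, the equation
$y^{p^\ell}-y=z$ has $\sum_{c\in\F_{p^\ell}}\zeta_p^{\Tr(cz)}$ solutions in
$\F_{q^n}$, the trace being taken to $\F_p$. There is one point of
$X_{f,\ell}$ over each of $0$ and $\infty$. Therefore
\begin{equation}\label{E:zeta}
  (1-s)(1-qs)\,Z(X_{f,\ell}/\F_q;s)=\prod_{c\in\F_{p^\ell}^\times}L^*(cf;s).
\end{equation}

\subsection{The trace formula}

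Let $E(z)=\exp\sum_{n\ge0}z^{p^n}/p^n\in\Z_p[[z]]$ be the Artin--Hasse
series, and let $\gamma$ be the uniformizer of $\Z_p[\zeta_p]$ with
$E(\gamma)=\zeta_p$. Let $\Z_q$ be the ring of Witt vectors of $\F_q$. On
$\Z_q[\gamma]$ we have the Frobenius automorphism $\tau$ fixing $\gamma$, and
the integer-valued valuation $\ord$ with $\ord\gamma=1$. Note that
$(p-1)v_q=b^{-1}\ord$.

Let $\hat a_i\in\Z_q$ be the Teichm\"uller lift of $a_i$, put
$\hat f=\sum_i\hat a_ix^i$, and expand
\[
  \prod_{i\in I}E(z\hat a_ix^i)=\sum_{m\ge0}F_m(x)z^m,\qquad
  F_m\in\Z_q[x^{\pm1}].
\]
Only monomials $x^n$ with $w(n)\le m$ occur in $F_m$. Since
$E(z)\equiv\exp z\pmod{z^p}$, we have $F_m=\hat f^m/m!$ for $m<p$. At
$z=\gamma$, the coefficient of $x^n$ in the product is
\begin{equation}\label{E:G}
  G_n=\sum_{m\ge w(n)}\gamma^m\,[x^n]F_m.
\end{equation}
Let $\cG=(G_{pi-j})_{i,j\in\Z}$, and form the Fredholm determinant
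\begin{equation}\label{E:C}
  C(s)=\det\bigl(1-s\,\cG^{\tau^{b-1}}\cdots\cG^\tau\cG\bigr)
  =\sum_{k\ge0}C_ks^k.
\end{equation}
Thus $(-1)^kC_k$ is the sum of the principal $k\times k$ minors of the matrix
product. Dwork's trace formula states that $L^*(f;s)=C(s)/C(qs)$; see
\cite{Bom,AS}, or \cite[\S3.2]{BFZ} for the present setting. Equivalently,
$C(s)=\prod_{j\ge0}L^*(f;q^js)$. Since the slopes of $\cN(f)$ lie in
$[0,p-1]$, it follows that $\cN(f)$ is the restriction to $[0,h]$ of the
Newton polygon of $C(s)$ for $b^{-1}\ord$.

\section{The Fredholm coefficients and their leading terms}\label{S:fred}

We first define the determinants $H_{r,\lambda}$, with no reference to a
prime, and show that they are nonzero. We then identify them with the leading
terms of the coefficients $C_{n_\lambda}$.

\subsection{A \texorpdfstring{$p$}{p}-independent determinant}

Let $A=(A_i)_{i\in I}$ be variables. The normalized expansions of $f_A$ at
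its two poles are
\[
  g_-(t)=\frac{t^{d_1}f_A(t)}{A_{-d_1}},\qquad
  g_+(t)=\frac{t^{d_2}f_A(1/t)}{A_{d_2}}.
\]
Both are polynomials in $t$ with constant term $1$. For such a polynomial $g$
and $z\in\Q$,
\begin{equation}\label{E:binom}
  [t^n]g^z=\sum_{0\le v\le n}\binom zv\,[t^n](g-1)^v.
\end{equation}
Let $(\varepsilon_i,\delta_i,g_i)$ stand for $(-1,d_1,g_-)$ if $i<0$, and for
$(1,d_2,g_+)$ if $i>0$.

\begin{definition}\label{D:H}
Let $r\in(\Z/D\Z)^\times$ and $\lambda\in\Lambda$. For
$i\in\cI_\lambda\setminus\{0\}$, let $\nu_i$ be the integer determined by
\[
  \nu_i\equiv-r|i|\pmod{\delta_i},\qquad
  -\lambda\le\nu_i/\delta_i<1-\lambda.
\]
With the empty determinant equal to $1$, put
\[
  H_{r,\lambda}
  =\det\Bigl([t^{\nu_i+\varepsilon_ij}]\,g_i^{\,\nu_i/\delta_i}
   \Bigr)_{i,j\in\cI_\lambda\setminus\{0\}},\qquad
  H_r=\prod_{\lambda\in\Lambda}H_{r,\lambda}.
\]
\end{definition}

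Since $\varepsilon_ij\le\lambda\delta_i$ for $j\in\cI_\lambda$, the exponents
satisfy
\begin{equation}\label{E:small}
  \nu_i+\varepsilon_ij<\delta_i.
\end{equation}
So only $g_-\bmod t^{d_1}$ and $g_+\bmod t^{d_2}$ are involved. By
\eqref{E:binom}, $H_{r,\lambda}$ is a polynomial in the algebraically
independent ratios
\[
  A_i/A_{-d_1}\quad(-d_1<i<0),\qquad A_i/A_{d_2}\quad(0<i<d_2),
\]
and its coefficients are rational numbers, integral at every $p>2D$. In
particular $H_r(cA)=H_r(A)$ for every scalar $c\ne0$.

\begin{proposition}\label{P:nonzero}
Each $H_{r,\lambda}$, and hence $H_r$, is nonzero modulo $p$.
\end{proposition}

\begin{proof}
Let $u$ be a variable. Specialize the ratios, $p$-integrally, so that
\[
  g_-\equiv\exp(d_1t)\pmod{t^{d_1}},\qquad
  g_+\equiv\exp(d_2ut)\pmod{t^{d_2}}.
\]
The $(i,j)$ entry becomes
\[
  \frac{\nu_i^{\,\nu_i-j}}{(\nu_i-j)!}\quad(i<0),\qquad\qquad
  \frac{(u\nu_i)^{\nu_i+j}}{(\nu_i+j)!}\quad(i>0).
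\]
A permutation $\sigma$ contributes to the determinant a constant times $u$ to
the power $\sum_{i>0}(\nu_i+\sigma(i))$. This exponent is largest exactly
when $\sigma$ preserves the set of positive indices. The coefficient of the
corresponding power of $u$ is therefore the product of the determinants of
the blocks $i,j<0$ and $i,j>0$, taken at $u=1$.

Index each block by $|i|$ and $|j|$. It then has the form in
Lemma~\ref{L:V}, with $d=d_1$ or $d_2$ and $k=\lfloor\lambda d\rfloor<d$.
Indeed its $\nu_i$ lie in $[-k,d-k)$, and they are distinct and nonzero
because they are congruent to $-r,-2r,\dots,-kr$ modulo $d$. So both blocks
are invertible modulo $p$.
\end{proof}

\begin{example}
For $d_1=d_2=3$, $r=2$ and $\lambda=1/3$, we have $\nu_{\pm1}=1$ and
\[
  H_{2,1/3}
  =\det\begin{pmatrix}[t^2]g_-^{1/3}&1\\1&[t^2]g_+^{1/3}\end{pmatrix}
  =\frac{(3A_{-1}A_{-3}-A_{-2}^2)(3A_1A_3-A_2^2)}{81A_{-3}^2A_3^2}-1.
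\]
The other factors of $H_2$ equal $1$. This gives the hypersurface found in
\cite[\S4.4]{MZ}.
\end{example}

\subsection{The row estimate}

\begin{proposition}\label{P:rows}
Let $a\in\cA(\F_q)$, $r=p\bmod D$ and $\lambda\in\Lambda$. Then
$\ord C_k\ge bP_\lambda(k)$ for all $k\ge0$. For $k=n_\lambda$, equality
holds if and only if $H_{r,\lambda}(a)\ne0$.
\end{proposition}

\begin{proof}
Put $\phi(i)=\lceil w(i)-\lambda\rceil$ and
\[
  B=\bigl(\gamma^{\phi(j)-\phi(i)}G_{pi-j}\bigr)_{i,j\in\Z}.
\]
This is the conjugate of $\cG$ by a diagonal matrix fixed by $\tau$, so we
may replace $\cG$ by $B$ in \eqref{E:C}. By \eqref{E:G} and
\eqref{E:triangle},
\[
  \ord G_{pi-j}+\phi(j)\ge w(pi-j)+w(j)-\lambda\ge pw(i)-\lambda.
\]
The left side is an integer or $\infty$, so it is at least
$\lceil pw(i)-\lambda\rceil$. Thus \emph{every entry in row $i$ of $B$ has
order at least $e_\lambda(w(i))$}. In particular, modulo any power of
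$\gamma$ only finitely many rows are nonzero, and the Cauchy--Binet formula
gives
\[
  (-1)^kC_k=\sum_{J_0,\dots,J_{b-1}}\ \prod_{v=0}^{b-1}
  \tau^v\bigl(\det B_{J_{v+1},J_v}\bigr),\qquad J_b=J_0.
\]
Here the $J_v$ run over the $k$-element subsets of $\Z$, and $B_{J,J'}$ has
rows $J$ and columns $J'$. By Lemma~\ref{L:P}(1), every factor has order at
least $P_\lambda(k)$. This proves the inequality.

Let $k=n_\lambda$. By the same lemma, every term has order greater than
$bP_\lambda(k)$, except possibly the one with all $J_v=\cI_\lambda$. On
$\cI_\lambda$ we have $\phi=0$, and the row bounds are the integers
\[
  m_i=\lceil pw(i)-\lambda\rceil,\qquad
  0\le m_i\le\lceil(p-1)\lambda\rceil<p.
\]
So equality holds if and only if
$(\gamma^{-m_i}G_{pi-j})_{i,j\in\cI_\lambda}$ is invertible modulo $\gamma$.
For these $i$ and $j$ we have $w(pi-j)\ge pw(i)-\lambda$, so the sum
\eqref{E:G} for $G_{pi-j}$ has no term with $m<m_i$. The reduced matrix is
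therefore
\[
  \bigl([x^{pi-j}]f^{m_i}/m_i!\bigr)_{i,j\in\cI_\lambda}.
\]
As $m_0=0$, row $0$ has a $1$ in column $0$ and zeros elsewhere, and we
delete this row and column. For $i\ne0$ we have
$-\lambda\le m_i-pw(i)<1-\lambda$, so $\delta_im_i-p|i|=\nu_i$. Evaluate
$g_i$ at $A=a$. From
$f=a_{\varepsilon_i\delta_i}x^{\varepsilon_i\delta_i}g_i(x^{-\varepsilon_i})$
we get, in $\F_q$,
\[
  [x^{pi-j}]f^{m_i}
  =a_{\varepsilon_i\delta_i}^{m_i}\,[t^{\nu_i+\varepsilon_ij}]\,g_i^{\,m_i}
  =a_{\varepsilon_i\delta_i}^{m_i}\,[t^{\nu_i+\varepsilon_ij}]\,
   g_i^{\,\nu_i/\delta_i}.
\]
The second equality holds because $m_i\equiv\nu_i/\delta_i\pmod p$ and, by
\eqref{E:small}, only $v<p$ occurs in \eqref{E:binom}. Up to nonzero row
factors, this is the matrix defining $H_{r,\lambda}(a)$.
\end{proof}

\section{Main results}\label{S:main}

We now pass from the coefficients to the $L$-function, then to the curve, and
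finally to number fields.

\subsection{Proofs of Theorems \ref{T:local} and \ref{T:main}}

\begin{proposition}\label{P:L}
Let $a\in\cA(\F_q)$ and $r=p\bmod D$. Then $\cN(f_a)\ge P$ on $[0,h]$, and
the two coincide there if and only if $H_r(a)\ne0$.
\end{proposition}

\begin{proof}
Write $\cN=\cN(f_a)$. By Proposition~\ref{P:rows}, the Newton polygon of
$C(s)$ lies on or above each of the convex functions $P_\lambda$, so
$\cN\ge P$. If it meets $P_\lambda$ at the vertex $n_\lambda$, then it has a
vertex there itself, and its height there is $b^{-1}\ord C_{n_\lambda}$.
Hence
\begin{equation}\label{E:touch}
  \cN(n_\lambda)=P_\lambda(n_\lambda)\iff H_{r,\lambda}(a)\ne0.
\end{equation}

Suppose $H_r(a)\ne0$, and cut $[0,h]$ at the points $n_\lambda$. On each
piece, some $P_\mu$ is linear and agrees with $\cN$ at both endpoints:
\begin{itemize}
\item on $[0,1]$, take $\mu=0$;
\item on $[n_\kappa,n_\lambda]$, with $\kappa<\lambda$ consecutive, one of
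$\mu=\kappa$ and $\mu=\lambda$ works, by Lemma~\ref{L:P}(3);
\item on $[h-1,h]$, take $\mu=\max\Lambda$, by Lemma~\ref{L:P}(2) and
\eqref{E:end}.
\end{itemize}
Since $\cN$ is convex, $\cN\le P_\mu\le P$ on that piece. Thus $\cN=P$ on
$[0,h]$.

By Proposition~\ref{P:nonzero}, the case just treated occurs over some finite
field of characteristic $p$. With \eqref{E:touch}, this shows that
$P(n_\lambda)=P_\lambda(n_\lambda)$ for all $\lambda$. So for an arbitrary
$a$, the equality $\cN=P$ implies $H_r(a)\ne0$, again by \eqref{E:touch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
The assertions about $H_r$ alone were proved in Section~\ref{S:fred}. For a
convex polygon $\Pi$ on $[0,n]$ that starts at the origin and has slopes
$s_1,\dots,s_n$, put
\[
  \Pi^\vee(y)=\min_x\bigl(\Pi(x)-xy\bigr)=\sum_j\min(0,s_j-y).
\]
For two such polygons on the same interval, $\Pi_1\ge\Pi_2$ if and only if
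$\Pi_1^\vee\ge\Pi_2^\vee$. Choose $\F_q$ containing $\F_{p^\ell}$ and all
$a_i$. By \eqref{E:zeta} and Proposition~\ref{P:L},
\[
  \bigl((p-1)\NP(X_{f_a,\ell})\bigr)^\vee
  =\sum_{c\in\F_{p^\ell}^\times}\cN(cf_a)^\vee
  \ge(p^\ell-1)\bigl(P|_{[0,h]}\bigr)^\vee.
\]
The right side is the transform of $x\mapsto(p^\ell-1)P(x/(p^\ell-1))$.
Equality holds if and only if $H_r(ca)\ne0$ for all $c$, that is, if and only
if $H_r(a)\ne0$. Such points $a$ exist by Proposition~\ref{P:nonzero}, so
this lower bound is the infimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\cU\subseteq\cA_\Q$ be the set where $H_r\ne0$ for all
$r\in(\Z/D\Z)^\times$. It is open, defined over $\Q$ and stable under
scaling, and it is dense by Proposition~\ref{P:nonzero}.

Given $a\in\cA(\overline{\Q})$, choose $N_a\ge2D$ so that the nonzero numbers
among the $a_i$ and the $H_r(a)$ are units at all primes above every $p>N_a$.
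Let $p>N_a$ and $r=p\bmod D$, and let $K$ and $\kp\mid p$ be as in (2). The
reduction $\bar a$ is defined and lies in $\cA(k_\kp)$, and $H_r(\bar a)$ is
the reduction of $H_r(a)$. By Theorem~\ref{T:local}, for every $\ell$,
\[
  X_{\bar f_a,\ell}\text{ is generic}\iff H_r(\bar a)\ne0\iff H_r(a)\ne0.
\]
So (1) implies (2). If $a\notin\cU(\overline{\Q})$, then $H_r(a)=0$ for some
$r$. By Dirichlet's theorem the class $r$ contains arbitrarily large primes,
and (2) fails.
\end{proof}

\subsection{Proof of Corollary \ref{C:T}}\label{SS:T}

What remains is the interpolation argument of \cite{LW,LLN}. For $f=f_a$ with
$a\in\cA(\F_q)$, let
\[
  C^*(f;T,s)=\exp\Bigl(-\sum_{n\ge1}\frac{s^n}{n(q^n-1)}
  \sum_{x\in\F_{q^n}^\times}(1+T)^{\Tr_{\Z_{q^n}/\Z_p}\hat f(\hat x)}\Bigr),
\]
let $L^*(f;T,s)=C^*(f;T,s)/C^*(f;T,qs)$, and let $\pi_m=\zeta_{p^m}-1$ for a
primitive $p^m$-th root of unity $\zeta_{p^m}$. We take Newton polygons for
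$b^{-1}\ord_T$, or for $b^{-1}\ord_{\pi_m}$ after setting $T=\pi_m$. Generic
again means lowest as $a$ varies. We use two known facts.
\begin{enumerate}
\item[(a)] The series $C^*(f;T,s)=\sum_kC_k(T)s^k$ has coefficients in
$\Z_p[[T]]$. It is given by \eqref{E:C}, with $\gamma$ replaced by the
element $\pi\in T+T^2\Z_p[[T]]$ such that $E(\pi)=1+T$ \cite[\S4]{LW}.
\item[(b)] $L^*(f;\pi_m,s)$ is a polynomial of degree $p^{m-1}h$ whose
$q$-adic slopes lie in $[0,1]$ \cite{LWei}.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{C:T}]
We have $w_{k+h}=w_k+1$ and $e_\lambda(x+1)=e_\lambda(x)+p-1$. With
Lemma~\ref{L:P}(2), this gives $P(x+h)=P(x)+(p-1)(x+h/2)$. So moving right by
$p^{m-1}h$ raises the slopes of $P$ by $p^{m-1}(p-1)=b^{-1}\ord_{\pi_m}q$. By
(b), the polygon of $C^*(f;\pi_m,s)=\prod_{j\ge0}L^*(f;\pi_m,q^js)$ begins
with that of $L^*(f;\pi_m,s)$ and continues by the same rule. Hence the
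former equals $P$ if and only if the latter equals $P|_{[0,p^{m-1}h]}$. For
$m=1$ this means $H_r(a)\ne0$, by Proposition~\ref{P:L}. In particular the
vertices of $P$ lie at integers.

By (a), the first paragraph of the proof of Proposition~\ref{P:rows} applies
with $\pi$ in place of $\gamma$, and shows that $T^{bP(k)}$ divides $C_k(T)$.
So all the polygons in question lie on or above $P$. That of $C^*(f;\pi_m,s)$
equals $P$ if and only if $T^{-bP(k)}C_k(T)$ is a unit of $\Z_p[[T]]$ at each
vertex $k$ of $P$. This condition does not involve $m$, so it is equivalent
to $H_r(a)\ne0$. It also forces the $T$-adic polygon to equal $P$.

By Proposition~\ref{P:nonzero} these lower bounds are attained. Thus the
three series are generic for all $m$ if and only if $H_r(a)\ne0$. We conclude
by reducing modulo $\kp$, as in the proof of Theorem~\ref{T:main}.
\end{proof}

\end{document}
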